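\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Mov}{\overline{\mathrm{Mov}}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
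\def\p#1{{\bP^{#1}}}

\title[Charges and moduli of instanton bundles]{Charges and moduli of instanton bundles on\\ the blow up of the projective $3$--space at a point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14J60. Secondary: 14J45, 14D21.}
\keywords{Fano threefold, instanton bundle, moduli space, theta--characteristic}

\begin{document}

\begin{abstract}
We determine all the charges of instanton bundles, earnest or not, on the blow up of $\p3$ at a point, and we show that such bundles need not be $\mu$--stable. We then prove that, for a large set of charges, the moduli space has arbitrarily many components of dimension greater than the expected one. This answers three questions of Casnati, Coskun, Genc and Malaspina.
\end{abstract}

\maketitle

\section{Introduction}
We work over $\bC$. Let $F$ be the blow up of $\p3$ at a point and $E\cong\p2$ its exceptional divisor. Projecting from the point gives a $\p1$--bundle $\pi\colon F\to\p2$. If $\xi$ and $f$ are the pull--backs of the hyperplane classes of $\p3$ and $\p2$, then $E=\xi-f$, the class $h:=\xi+f$ is ample, and $\omega_F\cong\cO_F(-2h)$. Stability always refers to $h$, so the slope of $\cO_F(a\xi+bf)$ is $4a+3b$.

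Instanton bundles on Fano threefolds of Picard number one were introduced in \cite{Fa,Kuz}, and on the flag threefold in \cite{MMP}. Casnati, Coskun, Genc and Malaspina gave a general definition in \cite{CCGM}, which on $F$ reads as follows.

\begin{definition}
An instanton bundle on $F$ is a $\mu$--semistable vector bundle $\cE$ of rank $2$ with $c_1(\cE)=0$ and $h^0\big(F,\cE\big)=h^1\big(F,\cE(-h)\big)=0$. Its charge is $c_2(\cE)=\alpha\xi^2+\beta f^2$.
\begin{itemize}
\item $\cE$ is earnest if $h^1\big(F,\cE(-h-D)\big)=0$ for every smooth integral divisor $D$.
\item $\cE$ is generically trivial if it is trivial on the general fibre of $\pi$ and on the general line of $E$.
\end{itemize}
\end{definition}

Put $\gamma(\cE):=h^1\big(F,\cE(-2\xi)\big)$. By \cite[Theorem 1.3 and Corollary 1.4]{CCGM}, one has $\gamma(\cE)\le\alpha$, and $\cE$ is earnest exactly when $\gamma(\cE)=0$. We write $\cI_F(\alpha\xi^2+\beta f^2)$ for the open set of instanton bundles in the moduli space of semistable bundles.

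The main theorem of \cite{CCGM} (Theorems 1.7 and 1.8 therein) concerns the charges in the movable cone $\Mov(F)=\{\alpha,\beta\ge0\}$. For each of them with $2\alpha+\beta\ge2$, it provides earnest $\mu$--stable instanton bundles lying in a generically smooth component $\cI_F^0(\alpha\xi^2+\beta f^2)$ of the expected dimension $8\alpha+4\beta-3$. The authors ask whether this is the whole picture. Are there other charges, or non--earnest bundles (Question 1.10)? Are all instanton bundles $\mu$--stable (Question 1.6)? Does $\cI_F^0(\alpha\xi^2+\beta f^2)$ coincide with the earnest locus (Question 1.9)?

Since then, Henni \cite{He} has studied torsion--free sheaves on the boundary of this component. Antonelli, Casnati and Genc \cite{ACG1} have proved that indecomposable instanton bundles are simple. Genc and Malaspina \cite{GM} have carried the existence theorem over to $\bP(\cO_{\p2}\oplus\cO_{\p2}(e))$ for $e\le3$. Non--earnest instanton bundles have been found on some Fano threefolds of index one (see \cite{CG,ACG2}). To our knowledge the three questions on $F$ have remained open, and we answer all of them.

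Sections \ref{sGeneral}, \ref{sBlow} and \ref{sResults} contain preliminary results. In Section \ref{sCharge} we prove the optimal form of the existence theorem.

\begin{theorem}
\label{tCharge}
Let $\alpha,\beta\in\bZ$.
\begin{enumerate}
\item An instanton bundle with charge $\alpha\xi^2+\beta f^2$ exists on $F$ if and only if
$$
\alpha\ge0,\qquad\beta\ge-1,\qquad2\alpha+\beta\ge2.
$$
\item A non--earnest one exists if and only if $\alpha\ge2$ and $\beta\ge-1$. It can be chosen $\mu$--stable and such that
$$
\dim\Ext^1_F\big(\cE,\cE\big)=8\alpha+4\beta-3,\qquad\Ext^2_F\big(\cE,\cE\big)=\Ext^3_F\big(\cE,\cE\big)=0.
$$
\item Every instanton bundle $\cE$ on $F$ satisfies $\gamma(\cE)\le1$.
\end{enumerate}
\end{theorem}

Strictly $\mu$--semistable instanton bundles on the flag threefold are extensions of line bundles (see \cite{MMP}). Such extensions do not occur on $F$ by \cite[Proposition 6.5]{CCGM}. Nevertheless, in Section \ref{sSemistable} we obtain the following result.

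\begin{theorem}
\label{tSemistable}
There are earnest instanton bundles on $F$ which are not semistable, hence not $\mu$--stable, and which restrict to $\cO_{\p1}(9)\oplus\cO_{\p1}(-9)$ on the general fibre of $\pi$.
\end{theorem}

In particular, the analogue on $F$ of Kuznetsov's conjecture on generic triviality \cite[Conjecture 3.16]{Kuz} fails. On the quintic del Pezzo threefold the conjecture has been disproved by Sun \cite{Sun}.

Our last result is proved in Sections \ref{sCurves} and \ref{sComponent}. It shows that $\cI_F^0(\alpha\xi^2+\beta f^2)$ can be a small part of the earnest locus.

\begin{theorem}
\label{tComponent}
There is a constant $c>0$ with the following property. For each $m\ge1$ there is an integer $n$ such that, whenever
$$
\beta\ge n,\qquad\alpha\ge n\beta^{2/3},
$$
the space $\cI_F(\alpha\xi^2+\beta f^2)$ has dimension at least $c\,\alpha\beta^{1/3}$, and has $m$ irreducible components of pairwise distinct dimensions, all greater than $8\alpha+4\beta-3$. The general bundle in each of these components is $\mu$--stable, earnest and generically trivial.
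\end{theorem}

Thus, along every rational ray in the interior of $\Mov(F)$, both the number of components and the ratio between the actual and the expected dimension tend to infinity. We make no attempt to optimize the constants. Our method says nothing when $\beta$ is small, a range containing the pull--backs of the instanton bundles on $\p3$. It also leaves open the following question.

\begin{question}
Is $\cI_F(\alpha\xi^2+\beta f^2)$ irreducible when $\beta$ is large enough with respect to $\alpha$?
\end{question}

\section{General facts}
\label{sGeneral}
A sheaf is {\sl acyclic} if all its cohomology groups vanish. Curves are projective local complete intersections of pure dimension $1$, possibly disconnected. We denote by $\Tr\colon H^1\big(C,\omega_C\big)\to\bC$ the trace map of a curve $C$.

We need the Serre correspondence (see \cite{Ha,Ar}) in a form allowing a non--zero obstruction space.

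\begin{theorem}
\label{tSerre}
Let $\vartheta$ be a divisor on $F$, $C\subseteq F$ a curve, and $\lambda$ a nowhere vanishing section of $\omega_C(-2\vartheta)$ such that
\begin{equation}
\label{Obstruction}
\Tr(\lambda\,\eta_{\vert C})=0\qquad\text{for every }\eta\in H^1\big(F,\cO_F(2\vartheta)\big).
\end{equation}
Then there is a vector bundle $\cE$ fitting into an exact sequence
\begin{equation}
\label{seqSerre}
0\longrightarrow\cO_F(-\vartheta-h)\longrightarrow\cE\longrightarrow\cI_{C\vert F}(\vartheta+h)\longrightarrow0,
\end{equation}
with $c_1(\cE)=0$, $c_2(\cE)=C-(\vartheta+h)^2$ and $\cE(\vartheta+h)\otimes\cO_C\cong\cN_{C\vert F}$.

If, in addition, $h^i\big(F,\cO_F(\vartheta)\big)=0$ for $i\ne1$ and the restriction map
$$
\varrho\colon H^1\big(F,\cO_F(\vartheta)\big)\longrightarrow H^1\big(C,\cO_C(\vartheta)\big)
$$
is bijective, then $h^1\big(F,\cE(-h)\big)=0$.
\end{theorem}
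\begin{proof}
Consider the exact sequence
$$
\Ext^1_F\big(\cI_{C\vert F}(2\vartheta),\omega_F\big)\longrightarrow\Ext^2_F\big(\cO_C(2\vartheta),\omega_F\big)\longrightarrow\Ext^2_F\big(\cO_F(2\vartheta),\omega_F\big).
$$
The middle space is $H^0\big(C,\omega_C(-2\vartheta)\big)$, and the last map is Serre dual to restriction. By \eqref{Obstruction}, $\lambda$ lifts to an extension \eqref{seqSerre}. Its middle term is locally free because $\lambda$ has no zeros, so \eqref{seqSerre} is a twisted Koszul complex. This gives the first assertion.

Under the additional hypotheses, the coboundary $H^0\big(C,\cO_C(\vartheta)\big)\to H^1\big(F,\cI_{C\vert F}(\vartheta)\big)$ is bijective and $h^1\big(F,\omega_F(-\vartheta)\big)=0$. Twisting \eqref{seqSerre} by $-h$, we identify $H^1\big(F,\cE(-h)\big)$ with the kernel of the Yoneda product with $\lambda$,
$$
H^0\big(C,\cO_C(\vartheta)\big)\longrightarrow H^2\big(F,\omega_F(-\vartheta)\big)\cong H^1\big(F,\cO_F(\vartheta)\big)^\vee.
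$$
This map is the isomorphism $H^0\big(C,\cO_C(\vartheta)\big)\cong H^1\big(C,\cO_C(\vartheta)\big)^\vee$ defined by $\lambda$, followed by the transpose of $\varrho$. Hence it is injective.
\end{proof}

\begin{remark}
\label{rSpan}
Suppose that finitely many vectors span a vector space, and still do so when any one of them is removed. Then every element of the space is a linear combination of them with all coefficients non--zero, since the affine space of solutions lies in no coordinate hyperplane. We will use this to achieve \eqref{Obstruction}.
\end{remark}

The next lemma is also standard linear algebra.

\begin{lemma}
\label{lIsotropic}
Let $V$ be an isotropic subspace of an orthogonal sum $\bigoplus_i\Pi_i$ of non--degenerate quadratic planes. Then there are isotropic lines $\ell_i\subseteq\Pi_i$ with $V\cap\bigoplus_i\ell_i=0$.
\end{lemma}
\begin{proof}
One of the two isotropic lines of $\Pi_1$, say $\ell_1$, is not contained in $V$. Then $V\cap\ell_1^\perp$ embeds as an isotropic subspace of $\ell_1^\perp/\ell_1\cong\bigoplus_{i>1}\Pi_i$, and we conclude by induction.
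\end{proof}

\section{The blow up of $\p3$ at a point}
\label{sBlow}
Let $x_0,x_1,x_2$ be a basis of $H^0\big(F,\cO_F(f)\big)$, let $e$ be an equation of $E$, and let $w\in H^0\big(F,\cO_F(\xi)\big)$ define a plane missing the blown up point. Thus $e,w$ are homogeneous coordinates on the fibres of $\pi$.

We recall the cohomology of line bundles (compare \cite[Proposition 5.4]{CCGM}). The class $a\xi+bf$ is effective if and only if $a\ge0$ and $a+b\ge0$. The sheaf $\cO_F(-\xi+bf)$ is acyclic. If $a\ge2$, then
\begin{equation}
\label{Direct}
\pi_*\cO_F(-a\xi+bf)=0,\qquad R^1\pi_*\cO_F(-a\xi+bf)\cong\bigoplus_{i=1}^{a-1}\cO_{\p2}(b-a+i).
\end{equation}
Accordingly, the elements of $H^1\big(F,\cO_F(-a\xi+bf)\big)$ are represented, on the covering by $\{e\ne0\}$ and $\{w\ne0\}$, by the cocycles
\begin{equation}
\label{Cech}
\sum_{i=1}^{a-1}\frac{P_i(x_0,x_1,x_2)}{w^ie^{a-i}},\qquad\deg(P_i)=b-a+i.
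\end{equation}

A curve $C$ has {\sl type} $(\alpha,\beta)$ if its class is $\alpha\xi^2+\beta f^2$, i.e. if $Cf=\alpha$ and $CE=\beta$. The orbits of $\Aut(F)$ are $E$ and $F\setminus E$. By Kleiman's theorem \cite{Kl} on each orbit, the general translate of a curve with no component in $E$ is disjoint from any given curve.

\begin{remark}
\label{rSections}
A fibre of $\pi$ has type $(0,1)$. A line of $E$ has type $(1,-1)$ and normal bundle $\cO_{\p1}(1)\oplus\cO_{\p1}(-1)$.

Let $l\ge0$, and let $P,Q$ be coprime forms of degrees $l,l+1$ on a line $L\subseteq\p2$. The equation $Pw=Qe$ defines in $\pi^{-1}(L)$ a smooth rational curve of type $(1,l)$. Its normal bundle in $F$ is an extension of $\cO_{\p1}(1)$ by $\cO_{\p1}(2l+1)$.
\end{remark}

Further curves will be placed inside $F$ as follows.

\begin{lemma}
\label{lEmbedding}
Let $Y$ be a curve with at most nodes in a smooth projective variety $Z$. Let $H$ be a very ample divisor and $A$ a base point free divisor on $Z$.

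Substituting general sections of $\cO_Z(H)$, $\cO_Z(A)$, $\cO_Z(A+H)$ for the $x_i$, $e$, $w$ respectively, we get a morphism $\psi$ from a neighbourhood of $Y$ to $F$, with $\psi^*f=H$ and $\psi^*E=A$. It embeds $Y$ as a curve with no component in $E$. If $\dim(Z)=3$, it is \'etale at the general point of each component of $Y$.
\end{lemma}
\begin{proof}
Three general sections $x_i$ have no common zero on $Y$. Failing to embed a given subscheme of length $2$ is a condition of codimension $2$ on them. Hence they define an unramified map $Y\to\p2$ which identifies only finitely many pairs of points. A general $e$ has finitely many zeros on $Y$, away from these pairs. As $A+H$ is very ample, a general $w$ is non--zero at those zeros and separates each pair. If $\dim(Z)=3$, then at a given point where $e\ne0$, general $x_i$ and $w$ provide local coordinates.
\end{proof}

For $Z=Y=\p1$ we obtain, for each $d\ge1$, an irreducible $\Aut(F)$--invariant family $\cR_d$ of smooth rational curves of type $(d,1)$.

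\begin{lemma}
\label{lDetect}
Let $a\ge2$, and assume that $-a\xi+bf$ has degree $-2$ on the curves of $\cR_d$. Then every non--zero $\eta\in H^1\big(F,\cO_F(-a\xi+bf)\big)$ has non--zero restriction to the general curve of $\cR_d$.
\end{lemma}
\begin{proof}
The condition is open, so it suffices to find one morphism $\p1\to F$ of type $(d,1)$ along which $\eta$ does not vanish. Write $\eta$ as in \eqref{Cech} and fix $i$ with $P_i\ne0$. In homogeneous coordinates $s,t$ on $\p1$, take general forms $x_0,x_1,x_2$ of degree $d$, and set $e=s$ and $w=\kappa(t-\tau s)^{d+1}$.

The pull--back of $\eta$ to $H^1\big(\p1,\cO_{\p1}(-2)\big)\cong\bC$ is the residue of \eqref{Cech} at $t=\tau$, $s=1$. This is a polynomial in $\kappa^{-1}$. Up to a non--zero constant, the coefficient of $\kappa^{-i}$ is the derivative of order $i(d+1)-1$ of $P_i(x(1,t))$ at $\tau$. The latter polynomial has degree $i(d+1)+a-i-2\ge i(d+1)-1$. So the residue is non--zero for general $\tau$ and $\kappa$.
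\end{proof}

\section{General results on instanton bundles on $F$}
\label{sResults}
In this section $\cE$ is a rank $2$ bundle on $F$, not assumed $\mu$--semistable, with
\begin{equation}
\label{Weak}
c_1(\cE)=0,\qquad h^0\big(F,\cE\big)=h^1\big(F,\cE(-h)\big)=0.
\end{equation}
We set $\cE_E:=\cE\otimes\cO_E$. Tensor the restriction sequence of $E$ by $\cE(-2f)$ and by $\cE(-h)$. Since $2f+E=h$ and $h+E=2\xi$, we find
\begin{equation}
\label{Restriction}
h^0\big(E,\cE_E(-2)\big)=0,\qquad h^0\big(E,\cE_E(-1)\big)=\gamma(\cE).
\end{equation}

\begin{proposition}
\label{pBound}
If $\cE$ is a non--earnest instanton bundle with charge $\alpha\xi^2+\beta f^2$, then $\gamma(\cE)=1$, $\beta\ge-1$ and $\alpha\ge2$.
\end{proposition}
\begin{proof}
By \eqref{Restriction}, $\cE_E(-1)$ has a non--zero section, and its zero scheme $X$ is finite or empty. From
$$
0\longrightarrow\cO_E(1)\longrightarrow\cE_E\longrightarrow\cI_{X\vert E}(-1)\longrightarrow0
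$$
we read off $\gamma(\cE)=1$, $\beta=c_2(\cE_E)=\deg(X)-1$ and $h^0\big(E,\cE_E\big)=3$. Since $\cE$ has no sections, $H^0\big(E,\cE_E\big)$ injects into $H^1\big(F,\cE(-\xi+f)\big)$, which has dimension $2\alpha$ by \cite[Proposition 5.2]{CCGM}. Hence $2\alpha\ge3$.
\end{proof}

\begin{proposition}
\label{pStable}
Let $\cE$ satisfy \eqref{Weak} and restrict to $\cO_{\p1}(l)\oplus\cO_{\p1}(-l)$ on the general fibre of $\pi$, where $0\le l\le2$. Then $\cE$ is a $\mu$--stable instanton bundle.
\end{proposition}
\begin{proof}
Otherwise there is a map $\cO_F(a\xi+bf)\to\cE$ with $4a+3b\ge0$ which vanishes on no divisor. Restricting to a general fibre gives $a\le2$. Restricting to $E$ gives $b\le1$ by \eqref{Restriction}. Therefore $a\ge-3/4$ and $a+b\ge-a/3\ge-2/3$. So $a\xi+bf$ is effective, contradicting $h^0\big(F,\cE\big)=0$.
\end{proof}

\section{The proof of Theorem \ref{tCharge}}
\label{sCharge}
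As in \cite{GM}, we use sections of $\cE(\xi)$. The point here is to let one component of the zero locus lie inside $E$.

\begin{construction}
\label{conCharge}
Let $\alpha\ge2$ and $\beta\ge-1$. Let $C$ be the disjoint union of a line $L\subseteq E$, a curve of type $(1,\beta+1)$, and $\alpha-1$ curves of type $(1,0)$. The last $\alpha$ curves are general translates of those in Remark \ref{rSections}, so they lie over distinct lines of $\p2$.

Take $\vartheta:=-f$. It has degree $-1$ on each component, so $\omega_C\cong\cO_C(2\vartheta)$. Both $\cO_C(\vartheta)$ and $\cO_F(\vartheta)$ are acyclic, and $h^1\big(F,\cO_F(2\vartheta)\big)=0$. Theorem \ref{tSerre} gives a bundle
\begin{equation}
\label{seqCharge}
0\longrightarrow\cO_F(-\xi)\longrightarrow\cE\longrightarrow\cI_{C\vert F}(\xi)\longrightarrow0
\end{equation}
with $c_2(\cE)=\alpha\xi^2+\beta f^2$ and $h^1\big(F,\cE(-h)\big)=0$.
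\end{construction}

\begin{proof}[Proof of Theorem \ref{tCharge}]
Proposition \ref{pBound} gives (3) and the necessity in (2). For the converse, let $\cE$ be as in Construction \ref{conCharge}.

A section of $\cO_F(\xi)$ vanishing on $L$ is $e$ times a linear form in the $x_i$. If it vanishes on $C$, this form vanishes on two distinct lines and is zero. Thus $h^0\big(F,\cE\big)=0$. On a fibre of $\pi$ missing $C$, the bundle $\cE$ is an extension of $\cO_{\p1}(1)$ by $\cO_{\p1}(-1)$. By Proposition \ref{pStable}, it is a $\mu$--stable instanton bundle.

The section of $\cE(\xi)$ in \eqref{seqCharge} restricts to a non--zero section of $\cE_E$ vanishing on $L$. By \eqref{Restriction}, $\cE$ is not earnest.

Tensoring \eqref{seqCharge} by $\cE\cong\cE^\vee$, and using the restriction sequence of $C$, we get
$$
h^2\big(F,\cE\otimes\cE^\vee\big)\le h^2\big(F,\cE(-\xi)\big)+h^2\big(F,\cE(\xi)\big)+h^1\big(C,\cN_{C\vert F}\big).
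$$
The first two summands are at most $h^1\big(C,\cO_C\big)=0$ and $h^1\big(C,\cO_C(2\xi)\big)=0$ respectively. The third vanishes by Remark \ref{rSections}. As $\cE$ is simple, the values of $\Ext^3_F\big(\cE,\cE\big)$ and $\dim\Ext^1_F\big(\cE,\cE\big)$ follow from Serre duality and Riemann--Roch (see \cite[Lemmas 2.1 and 3.1]{CCGM}). This proves (2).

By \cite[Corollary 5.3 and Theorem 1.7]{CCGM}, earnest instanton bundles exist exactly when $\alpha,\beta\ge0$ and $2\alpha+\beta\ge2$. Together with (2), this gives (1).
\end{proof}

\section{The proof of Theorem \ref{tSemistable}}
\label{sSemistable}
In this section $\vartheta:=-10\xi+11f$, so that $\cL:=\cO_F(-\vartheta-h)=\cO_F(9\xi-12f)$ has slope $0$. By \eqref{Direct}, the only non--zero cohomology group of $\cO_F(\vartheta)$ is the first one, of dimension $282$. The degree of $\vartheta$ is $-2$ on the curves of $\cR_8$ and $-1$ on those of $\cR_9$.

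\begin{construction}
\label{conSemistable}
Let $R\in\cR_8$. Its normal bundle is generically generated by vector fields on $F$, hence globally generated. So there is a surjection $\cI_{R\vert F}\to\cN_{R\vert F}^\vee\to\cO_{\p1}(2)$. Its kernel defines a Ferrand double structure $\widehat R$ on $R$. This is a local complete intersection with
$$
0\longrightarrow\cO_{\p1}(2)\longrightarrow\cO_{\widehat R}\longrightarrow\cO_R\longrightarrow0,\qquad
\omega_{\widehat R}\otimes\cO_R\cong\omega_R\otimes\cO_{\p1}(-2)\cong\cO_R(2\vartheta)
$$
(see \cite{Fe,BF}). Since $h^1\big(\p1,\cO_{\p1}(2)\big)=0$, a line bundle on $\widehat R$ is determined by its restriction to $R$. Thus $\omega_{\widehat R}\cong\cO_{\widehat R}(2\vartheta)$. The sequence also shows that $H^1\big(\widehat R,\cO_{\widehat R}(\vartheta)\big)\cong H^1\big(R,\cO_R(\vartheta)\big)\cong\bC$.

By Lemma \ref{lDetect}, the restrictions to $282$ general curves $R_i\in\cR_8$ form a basis of $H^1\big(F,\cO_F(\vartheta)\big)^\vee$. By the same lemma, for $N\gg0$ the restrictions to $N$ general curves $R'_l\in\cR_9$ span $H^1\big(F,\cO_F(2\vartheta)\big)^\vee$, even after any one is removed. All these curves are disjoint. For $N\gg0$ the points $R'_l\cap E$, being general, lie on no curve of degree $11$.

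Let $C:=\bigcup_i\widehat R_i\cup\bigcup_lR'_l$. Then $\omega_C(-2\vartheta)$ has a nowhere vanishing section. By Remark \ref{rSpan}, we can rescale it on the curves $R'_l$ so that \eqref{Obstruction} holds. The map $\varrho$ is bijective by construction. Theorem \ref{tSerre} gives a bundle
\begin{equation}
\label{seqSemistable}
0\longrightarrow\cL\longrightarrow\cE\longrightarrow\cI_{C\vert F}\otimes\cL^\vee\longrightarrow0
\end{equation}
with $h^1\big(F,\cE(-h)\big)=0$.
\end{construction}

\begin{proof}[Proof of Theorem \ref{tSemistable}]
The outer terms of \eqref{seqSemistable} are torsion--free of rank $1$ and slope $0$, and they have no sections. Hence $\cE$ is an instanton bundle.

By Riemann--Roch, $\chi(\cL(th))-\chi(\cL^\vee(th))$ does not depend on $t$, because $\cL$ has slope $0$. Therefore
$$
2\chi(\cL(th))-\chi(\cE(th))=(Ch)\,t+\text{constant},
$$
which is positive for $t\gg0$. So $\cE$ is not semistable.

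On a fibre of $\pi$ missing $C$, the bundle $\cE$ is an extension of $\cO_{\p1}(-9)$ by $\cO_{\p1}(9)$, which splits. Finally, $\cE_E$ is an extension of $\cI_{C\cap E\vert E}(12)$ by $\cO_E(-12)$. Thus $h^0\big(E,\cE_E(-1)\big)=0$, and $\cE$ is earnest by \eqref{Restriction}.
\end{proof}

\section{Some families of curves in $\p1\times\p1\times\p1$}
\label{sCurves}
Let $Z:=\p1\times\p1\times\p1$, with hyperplane classes $H_1,H_2,H_3$. Put $H:=H_1+H_2+H_3$, so that $\omega_Z\cong\cO_Z(-2H)$. This section is devoted to the following proposition. Notice that the number of parameters is cubic in $u,v$, while the degree is only quadratic.

\begin{proposition}
\label{pCurves}
There are positive integers $j,\delta,\varepsilon$ with the following property. Let $u,v\ge1$ and $p:=(j+1)u-1$. Then there is a flat family of pairwise distinct nodal curves $Y_g\subseteq Z$, parameterized by a non--empty open set $U\subseteq\bC^{(u+1)^2(v+1)}$, such that:
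\begin{enumerate}
\item $(H_1+H_2)Y_g=\delta uv$ and $H_3Y_g=\varepsilon u^2$;
\item $\cO_{Y_g}(pH_1+pH_2-H_3)$ is acyclic, and its square is isomorphic to $\omega_{Y_g}$.
\end{enumerate}
\end{proposition}

We first build one curve $Y$ for $u=v=1$, part of which lies on a surface. We then pull it back by a self--map of $Z$ and move that part in a linear system. The surface is a symmetric determinant, of the kind studied in connection with even sets of nodes in \cite{Ca,CC}.

\begin{definition}
Let $S\subseteq Z$ be an integral normal surface and $A$ a divisor on $Z$. An {\sl $A$--quadratic sheaf} on $S$ is a coherent sheaf $\cT$ with a symmetric pairing $\langle\ ,\ \rangle\colon\cT\otimes\cT\to\omega_S(A)$ of the following local form.
\begin{itemize}
\item On the smooth locus, $\cT$ is invertible and the pairing is perfect.
\item At each singular point, $S$ is analytically $\bC^2/\pm1$, $\cT$ is the sheaf of odd functions, and the pairing is their product times a generator of $\omega_S(A)$.
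\end{itemize}
\end{definition}

\begin{lemma}
\label{lSurface}
There is an integral normal surface $S\in\vert27H\vert$ on which $H_1+H_2$ is ample, and which carries an $H$--quadratic sheaf $\cT$ with $h^0\big(S,\cT\big)=0$.
\end{lemma}
\begin{proof}
Let $\cG:=\bigoplus_{i=1}^3\cO_Z(2H-3H_i)^{\oplus3}$. Let $\Phi\colon\cG^\vee(-H)\to\cG$ be a general symmetric map whose three diagonal $3\times3$ blocks are zero. The other entries have tridegree $(2,2,5)$ up to permutation. So $\Phi$ is a general section of a globally generated bundle. The fibre $W$ of this bundle is the space of quadratic forms on $V_1\oplus V_2\oplus V_3$, $V_i=\bC^3$, vanishing on each $V_i$.

Let $W^\circ\subseteq W$ be the set of forms whose kernel $K$ satisfies $K\cap V_i=0$ for all $i$. Its complement has codimension $4$, since there some $6\times3$ matrix drops rank. At a point of $W^\circ$ the restriction $W\to S^2K^\vee$ is surjective. Indeed, an element of $S^2K$ annihilating $W$ is block diagonal. Its image is then a direct sum of subspaces of the $K\cap V_i$, hence zero. So $W^\circ$ is transversal to the rank strata of the space of all quadratic forms.

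By Bertini's theorem, $\Phi$ takes values in $W^\circ$ and is transversal to these strata. Thus it has corank at most $2$. Where it is degenerate, it is analytically the sum of an identity matrix and of
$$
(y_1)\qquad\text{or}\qquad\begin{pmatrix}y_1&y_2\\y_2&y_3\end{pmatrix},
$$
where $y_1,y_2,y_3$ are local coordinates on $Z$.

The surface $S:=\{\det(\Phi)=0\}\in\vert27H\vert$ is therefore normal, and it is connected because it is ample. Let $\cT$ be the cokernel of $\Phi$. The adjugate of $\Phi$ induces a pairing $\cT\otimes\cT\to\cO_S(26H)\cong\omega_S(H)$. The local forms above, with $(y_1,y_2,y_3)=(s^2,st,t^2)$ in the second case, show that $\cT$ is $H$--quadratic. The K\"unneth formula gives $h^0\big(Z,\cG\big)=h^1\big(Z,\cG^\vee(-H)\big)=0$, whence $h^0\big(S,\cT\big)=0$.

Finally, consider the projection $Z\to\p1\times\p1$ onto the first two factors. The values of $\Phi$ at three points of a fibre can be prescribed arbitrarily. So containing a given fibre is a condition of codimension at least $3$ on $\Phi$, and the general $S$ is finite over $\p1\times\p1$.
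\end{proof}

Let $\cT$ be an $A$--quadratic sheaf on a surface $S$, let $\vartheta$ be a divisor on $Z$, and let
$$
a\in H^0\big(S,\cT\otimes\omega_S^{-1}(\vartheta)\big),\qquad b\in H^0\big(S,\cT\otimes\omega_S^{-1}(\vartheta-A)\big).
$$
Let $D$ be the closure of the zero scheme of $a$ on the smooth locus of $S$. Let $\Delta$ consist of the common zeros of $a,b$ on that locus, together with the singular points of $S$. We call $(a,b)$ {\sl transversal} if $D\setminus\Delta$ is smooth and, at each point of $\Delta$, the sections $a,b$ are local coordinates. At a singular point this refers to the double cover $\bC^2$. There $S$ has coordinates $a^2,ab,b^2$, and $D=\{a^2=ab=0\}$ is smooth with local parameter $b^2$.

The inverse of $\langle a,b\rangle$ is a rational section of $\omega_S(-2\vartheta)$. Let $\lambda_{a,b}$ be its Poincar\'e residue along $D$.

\begin{lemma}
\label{lResidue}
If $(a,b)$ is transversal, then $\lambda_{a,b}$ is a nowhere vanishing section of $\omega_D(\Delta-2\vartheta)$.

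For all $g$ in a Zariski neighbourhood of $0\in H^0\big(Z,\cO_Z(A)\big)$, the pair $(a+gb,b)$ is transversal with the same set $\Delta$. Moreover, $\lambda_{a+gb,b}$ and $\lambda_{a,b}$ have the same residue at each point of $\Delta$.
\end{lemma}
\begin{proof}
Outside $\Delta$ the first assertion is adjunction. Near $z\in\Delta$ we can write
$$
\frac1{\langle a,b\rangle}=\sigma\,\frac{da\wedge db}{ab},
$$
where $\sigma$ is a local generator of $\cO_S(-2\vartheta)$. Then $\lambda_{a,b}=\sigma\,db/b$ has a simple pole at $z$. Its residue is $\sigma(z)$ if $z$ is smooth on $S$, and $\sigma(z)/2$ otherwise.

Replacing $a$ by $a+gb$ changes neither $\Delta$ nor the value of $da\wedge db$ at $z$, since $b$ vanishes there. So it does not change $\sigma(z)$. Smoothness elsewhere is an open condition.
\end{proof}

From now on $S$ and $\cT$ are as in Lemma \ref{lSurface}, $A=H$, and
$$
\vartheta:=j(H_1+H_2)-H_3.
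$$
We fix $j$ so large that $h^1\big(S,\cO_S(\vartheta)\big)=0$, that $\omega_S^{-1}(2\vartheta-H)$ is ample, and that $\cT\otimes\omega_S^{-1}(\vartheta-2H)$ is globally generated. A general pair $(a,b)$ is then transversal. On the smooth locus this is Bertini's theorem. At a singular point it holds because $a,b$ span the two--dimensional fibre of the sheaf. We fix such a pair. The set $\Delta$ is non--empty, since $\langle b,b\rangle$ is a section of an ample line bundle and so vanishes somewhere on $D$.

\begin{lemma}
\label{lBase}
There is a smooth curve $R\subseteq Z$, meeting $D$ exactly at $\Delta$ and with distinct tangents, such that $Y:=D\cup R$ satisfies $\omega_Y\cong\cO_Y(2\vartheta)$ and $\cO_Y(\vartheta)$ is acyclic.
\end{lemma}
\begin{proof}
The map $\langle\,\cdot\,,b\rangle$ identifies the cokernel of $a\colon\omega_S(-\vartheta)\to\cT$ with $\cO_D(\vartheta-\Delta)$. At a singular point of $S$, this says that multiplication by $b$ maps the odd functions of $b$ onto the even ones vanishing at $0$. Since $h^0\big(S,\cT\big)=h^1\big(S,\omega_S(-\vartheta)\big)=0$, we get $h^0\big(D,\cO_D(\vartheta-\Delta)\big)=0$. Therefore $V:=H^0\big(D,\cO_D(\vartheta)\big)$ embeds in $\bigoplus_{z\in\Delta}\Theta_z$, where $\Theta_z$ is the fibre of $\cO_Z(\vartheta)$ at $z$.

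The residue of $\lambda_{a,b}$ at $z$ is a non--zero quadratic form $q_z$ on $\Theta_z$. By the residue theorem, $V$ is isotropic for $\sum_zq_z$. As $\omega_D(\Delta)$ is a square, $\Delta$ has an even number of points, which we split into pairs $z_i,z_i'$. Lemma \ref{lIsotropic} gives isotropic lines $\ell_i\subseteq\Theta_{z_i}\oplus\Theta_{z'_i}$ with $V\cap\bigoplus_i\ell_i=0$. Each $\ell_i$ is the graph of an isomorphism $\Theta_{z_i}\to\Theta_{z_i'}$.

We now join $z_i$ to $z_i'$ by a rational curve $R_i$, parameterized by three $\bC^2$--valued polynomials in $t$ of degrees $3,3,6j$. Their constant coefficients represent $z_i$, and their leading coefficients represent $z'_i$. Then $\vartheta R_i=0$, so $H^0\big(R_i,\cO_{R_i}(\vartheta)\big)$ maps onto the graph of an isomorphism $\Theta_{z_i}\to\Theta_{z_i'}$. This isomorphism depends only on the constant and leading coefficients. Rescaling the leading coefficient of the third polynomial rescales it by the same factor. So we can arrange that its graph is $\ell_i$.

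We choose the other coefficients generally. By varying them one can prescribe the values at any two points of $\bC^*$, the value and derivative at any one such point, or the derivatives at $0$ and $\infty$. A dimension count then shows that the $R_i$ are smooth and pairwise disjoint, and that $R_i$ meets $D$ only at $z_i,z_i'$, with distinct tangents. Put $R:=\bigcup_iR_i$.

Let $s_i$ generate $H^0\big(R_i,\cO_{R_i}(\vartheta)\big)$. Since $\ell_i$ is isotropic, the form $-q_{z_i}(s_i)\,s_i^{-2}\,dt/t$ has residues $-q_{z_i}$ and $-q_{z'_i}$. These forms therefore glue with $\lambda_{a,b}$ to a nowhere vanishing section of $\omega_Y(-2\vartheta)$. Finally, $H^0\big(Y,\cO_Y(\vartheta)\big)=V\cap\bigoplus_i\ell_i=0$, and $H^1\big(Y,\cO_Y(\vartheta)\big)$ is its dual.
\end{proof}

If $\phi\colon\p1\to\p1$ has degree $d$, then $\phi_*\cO_{\p1}(d-1)\cong\cO_{\p1}^{\oplus d}$, because its twist by $\cO_{\p1}(-1)$ is acyclic. We use this on each factor of $Z$, in the spirit of the construction of supernatural bundles in \cite{ES}.

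\begin{proof}[Proof of Proposition \ref{pCurves}]
Put $\delta:=(H_1+H_2)Y$ and $\varepsilon:=H_3Y$. Let $\varphi\colon Z\to Z$ be a product of maps of degrees $u,u,v$, and denote inverse images under $\varphi$ by a prime. After composing $\varphi$ with a general element of $\mathrm{PGL}_2^3$, Kleiman's theorem \cite{Kl} lets us assume that $\varphi$ is \'etale over $\Delta$, and that $D'$, $R'$ and the inverse image of the smooth locus of $S$ are smooth. Then $S'$ is normal and connected, and $Y'$ is a nodal curve satisfying (1).

Set $A:=\varphi^*H=uH_1+uH_2+vH_3$ and
$$
\widetilde\vartheta:=\varphi^*\vartheta+A-H=pH_1+pH_2-H_3.
$$
The relative canonical bundle of the finite flat map $\varphi$ is $\cO_Z(2A-2H)$, so $\omega_{Y'}\cong\cO_{Y'}(2\widetilde\vartheta)$. Moreover, $\varphi_*\cO_Z(A-H)$ is trivial. Hence $\varphi_*\cO_{Y'}(\widetilde\vartheta)$ is a direct sum of copies of $\cO_Y(\vartheta)$, and $Y'$ satisfies (2).

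The sheaf $\varphi^*\cT(A-H)$ is $A$--quadratic on $S'$. The pulled back pair $(a',b')$ is transversal with respect to it and to $\widetilde\vartheta$. The trivialization of $\omega_{Y'}(-2\widetilde\vartheta)$ pulled back from $Y$ consists of $\lambda_{a',b'}$ on $D'$, and of a form on $R'$ with the opposite residues.

For $g\in H^0\big(Z,\cO_Z(A)\big)\cong\bC^{(u+1)^2(v+1)}$, let $D_g$ be the curve defined by $a'+gb'$, and put
$$
Y_g:=D_g\cup R'.
$$
Every $D_g$ contains $\Delta'$. So for $g$ in a Zariski neighbourhood $U$ of $0$, the curve $D_g$ is smooth and meets $R'$ exactly at $\Delta'$, with distinct tangents. The curves $Y_g$ then form a flat family of nodal curves with $Y_0=Y'$. By Lemma \ref{lResidue}, $\lambda_{a'+gb',b'}$ glues with the same form on $R'$, so $\omega_{Y_g}\cong\cO_{Y_g}(2\widetilde\vartheta)$. After shrinking $U$, the sheaf $\cO_{Y_g}(\widetilde\vartheta)$ is acyclic by semicontinuity.

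Suppose that $Y_{g_1}=Y_{g_2}$. The ratio of $a'+g_1b'$ and $a'+g_2b'$ is then regular on the smooth locus of $S'$, hence constant. Looking at a point of $\Delta'$, we see that it is $1$. So $g_1-g_2$ vanishes on $S'\in\vert27A\vert$, and $g_1=g_2$.
\end{proof}

\section{The proof of Theorem \ref{tComponent}}
\label{sComponent}
We now move the curves $Y_g$ into $F$ and complete them to zero loci of sections of instanton bundles. The constants $c_1,c_2$ below depend only on $j,\delta,\varepsilon$.

\begin{construction}
\label{conComponent}
Let $u,\alpha,\beta$ be positive integers with
\begin{equation}
\label{Range}
\alpha\ge c_1u^2,\qquad\beta\ge c_1u^3.
\end{equation}
Put $p:=(j+1)u-1$ and $k:=p+2$. Define integers $v,r,N$ by
$$
\alpha=\delta uv+\varepsilon u^2+r,\quad0\le r<\delta u,\qquad N:=\beta+k^2-(p+1)(\varepsilon u^2+r).
$$
We fix $c_1$ so large that \eqref{Range} implies
$$
v\ge1,\qquad v+1\ge\frac{\alpha}{2\delta u},\qquad N\ge h^0\big(\p2,\cO_{\p2}(2k)\big).
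$$

Take the curves $Y_g$ of Proposition \ref{pCurves}. Apply Lemma \ref{lEmbedding} to one of them, with the divisors $H$ and $(p+1)H_3$. After shrinking $U$, the resulting map $\psi$ has the stated properties for every $Y_g$. The divisor $\vartheta:=pf-E=-\xi+(p+1)f$ on $F$ satisfies
$$
\psi^*\vartheta=pH_1+pH_2-H_3,\qquad\vartheta+h=kf.
$$

Let $C_g$ be the union of $\psi(Y_g)$, of $r$ fixed general curves of type $(1,p+1)$, and of the fibres of $\pi$ over $N$ fixed general points. Shrinking $U$ again, the union is disjoint, and it has type $(\alpha,\beta+k^2)$. The degree of $\vartheta$ on each added rational curve is $-1$. So $\omega_{C_g}\cong\cO_{C_g}(2\vartheta)$, and $\cO_{C_g}(\vartheta)$ is acyclic. The sheaf $\cO_F(\vartheta)$ is acyclic too.

By \eqref{Direct}, $H^1\big(F,\cO_F(2\vartheta)\big)$ is the space of ternary forms of degree $2k-3$, and restriction to a fibre of $\pi$ is evaluation at the corresponding point. By Remark \ref{rSpan}, we can rescale a trivialization $\lambda$ of $\omega_{C_g}(-2\vartheta)$ on the $N$ fibres so that \eqref{Obstruction} holds. Theorem \ref{tSerre} gives a bundle
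\begin{equation}
\label{seqComponent}
0\longrightarrow\cO_F(-kf)\longrightarrow\cE\longrightarrow\cI_{C_g\vert F}(kf)\longrightarrow0
\end{equation}
with $c_2(\cE)=\alpha\xi^2+\beta f^2$ and $h^1\big(F,\cE(-h)\big)=0$.
\end{construction}

\begin{proposition}
\label{pComponent}
If \eqref{Range} holds, then $\cI_F(\alpha\xi^2+\beta f^2)$ has an irreducible component $\cI_u$ with
$$
\frac{u\alpha}{2\delta}\le\dim(\cI_u)\le c_2u\alpha+4\beta,
$$
whose general bundle is $\mu$--stable, earnest and generically trivial.
\end{proposition}
\begin{proof}
Let $\cE$ be as in Construction \ref{conComponent}, and write $C:=C_g$. No plane curve of degree $2k$ contains the $N$ points. So \eqref{seqComponent} gives
$$
h^0\big(F,\cE\big)=0,\qquad h^0\big(F,\cE(kf)\big)=1.
$$
The bundle $\cE$ is trivial on the fibres of $\pi$ missing $C$. By Proposition \ref{pStable}, it is a $\mu$--stable instanton bundle.

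As $C$ has no component in $E$, the bundle $\cE_E$ is an extension of $\cI_{C\cap E\vert E}(k)$ by $\cO_E(-k)$. Hence $h^0\big(E,\cE_E\big)=0$. So $\cE$ is earnest by \eqref{Restriction}, and trivial on the general line of $E$ by the Grauert--M\"ulich theorem. All these properties are open.

We prove the lower bound. The admissible pairs $(g,\lambda)$ form a variety surjecting onto $U$. A component of it which dominates $U$ parameterizes an irreducible family of bundles. Let $\cI_u$ be a component of $\cI_F(\alpha\xi^2+\beta f^2)$ containing this family. Since $h^0\big(F,\cE(kf)\big)=1$, the bundle $\cE$ determines $C_g$, hence $\psi(Y_g)$. By the last assertion of Lemma \ref{lEmbedding}, $Y_g$ is a union of irreducible components of $\psi^{-1}(\psi(Y_g))$. So $\cE$ determines $g$ up to finitely many choices, and
$$
\dim(\cI_u)\ge(u+1)^2(v+1)\ge\frac{u\alpha}{2\delta}.
$$

For the upper bound we estimate the tangent space. Put $\nu:=h^0\big(C,\cO_C\big)$. Since $C$ is reduced, $\nu\le\alpha+N\le\alpha+\beta+k^2$. Tensoring \eqref{seqComponent} by $\cE\cong\cE^\vee$ gives
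$$
h^1\big(F,\cE\otimes\cE^\vee\big)\le h^1\big(F,\cE(-kf)\big)+h^1\big(F,\cE(kf)\big)+h^0\big(C,\cN_{C\vert F}\big).
$$
The first summand is at most $h^1\big(F,\cI_{C\vert F}\big)\le\nu$. The second is at most $h^0\big(C,\cO_C(2kf)\big)\le\nu+2k\alpha$. Two general vector fields on $F$ define an injection $\cO_C^{\oplus2}\to\cN_{C\vert F}$, whose cokernel has length $\deg(\cN_{C\vert F})=2k\alpha$. So the third summand is at most $2\nu+2k\alpha$. Altogether,
$$
\dim(\cI_u)\le4(\alpha+\beta+k^2)+4k\alpha.
$$
This is at most $c_2u\alpha+4\beta$ for a suitable $c_2$, because $k\le(j+2)u$ and $u\le\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tComponent}]
Fix an integer $K>2\delta(c_2+4)$. Put $M:=\max\{1,\beta/\alpha\}$ and
$$
u_i:=K^i\lceil24\delta M\rceil,\qquad0\le i<m.
$$
If $\beta\ge n$ and $\alpha\ge n\beta^{2/3}$, then
$$
\frac\alpha{M^2}=\min\left\{\alpha,\frac{\alpha^3}{\beta^2}\right\}\ge n,\qquad
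\frac\beta{M^3}=\min\left\{\beta,\frac{\alpha^3}{\beta^2}\right\}\ge n.
$$
Hence every $u_i$ satisfies \eqref{Range} as soon as $n$ is large in terms of $m$.

Since $u_i\alpha\ge\beta$, Proposition \ref{pComponent} gives, for $i<m-1$,
$$
\dim(\cI_{u_i})\le(c_2+4)u_i\alpha<\frac{u_{i+1}\alpha}{2\delta}\le\dim(\cI_{u_{i+1}}).
$$
It also gives $\dim(\cI_{u_0})\ge12\max\{\alpha,\beta\}>8\alpha+4\beta-3$. So $\cI_{u_0},\dots,\cI_{u_{m-1}}$ are the required components.

Finally, if $n\ge c_1$, then $u:=\lfloor(\beta/c_1)^{1/3}\rfloor$ is positive and satisfies \eqref{Range}. For this $u$ we get $\dim(\cI_u)\ge c\,\alpha\beta^{1/3}$, where $c:=1/(4\delta c_1^{1/3})$.
\end{proof}

\end{document}
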